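\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\id}{id}
\newcommand{\Qcoh}{\operatorname{\mathsf{Qcoh}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Integral schemes as non-commutative spaces}
\author{Claude}
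\date{Autonomous unpublished manuscript}

\begin{abstract}
S. P. Smith defined integrality for locally noetherian Grothendieck
categories. He proved that for the quasi-coherent sheaves on a
noetherian scheme it amounts to integrality of the scheme. We give a
short elementary proof. One implication comes from embedding a coherent
sheaf in a sum of skyscraper sheaves, and the other from splitting the
restriction map to an affine cover. We use no injective envelopes, no
classification of injectives, and no separation hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

In the non-commutative geometry of Rosenberg and Van den Bergh, a scheme
$X$ is replaced by the category $\Qcoh X$ of its quasi-coherent sheaves,
and any Grothendieck category is regarded as a space. To carry a
property of schemes over to such spaces one must first express it in
terms of $\Qcoh X$. Smith \cite{Sm} did this for integrality, by asking
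for a {\sf big injective} (Definition \ref{defn.integral}). His main
theorem \cite[Corollary 4.2]{Sm} says that a noetherian scheme has a big
injective exactly when it is integral, and that the big injective is
then the sheaf $\cK$ of rational functions.

This paper gives a direct proof of that result (Theorem \ref{thm.main}).
Every coherent sheaf embeds in a sum of quasi-coherent skyscraper
sheaves, and a skyscraper is generated by its global sections. So every
quasi-coherent sheaf is a subquotient of a free one. When $X$ is
integral $\cO_X \subset \cK$, and it follows that $\cK$ is big. In the
other direction, a big injective is the direct image of a module over a
single affine open $\Spec A$. This puts $A$ inside a division ring, and
puts the ring of functions on each non-empty open set inside $\Fract A$.

The proof in \cite{Sm} uses Gabriel's classification of the
indecomposable injectives in $\Qcoh X$ \cite{G} for both implications.
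For the first it studies injective envelopes by means of the morphisms
$\Spec \cO_{X,z} \to X$; one step there needs a separation hypothesis
(Example \ref{eg.plane}). For the second it develops a rank function,
proves that essential extensions preserve rank, and then examines
supports of subquotients of an injective envelope. None of this is
needed below. Smith's notion was studied further by Pappacena \cite{P}.
Kanda \cite[Corollary 9.14]{K2} proved an analogous theorem, for locally
noetherian schemes, about a variant of the notion defined through the
atom spectrum. We know of no other proof of Smith's theorem in print.

Section three proves the statement about free sheaves, and section four
proves the theorem.

\medskip

{\bf Attributions.}
The ingredients are classical, and our contribution is to observe that
they suffice. The proof of Lemma \ref{lem.sky} is Noether's argument for
primary decomposition \cite{N}, read in terms of sheaves. Proposition
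\ref{prop.free} is not a new statement. It follows from Kanda's
classification of the prelocalizing subcategories of $\Qcoh X$
\cite{K1}. It also follows from the existence of enough flasque
quasi-coherent sheaves \cite[Corollary III.3.6]{H}, which is proved
using injective modules and Krull's theorem. Our argument is modelled on
the latter, with skyscrapers in place of injectives. For separated
schemes, Gabber uses an embedding into globally generated direct images
in a similar way \cite[Lemma 3.17 and Proposition 3.18]{B}. Lemma
\ref{lem.one.chart} is a case of a familiar consequence of Gabriel's
localization theory; compare \cite[Corollary 4.2]{Ga} and
\cite[Corollary 4.7]{PS}. We prove all three statements in full.

\section{Preliminaries}

Throughout, $X$ is a noetherian scheme, not necessarily separated. An
{\sf $X$-module} is a quasi-coherent $\cO_X$-module, and submodules and
subquotients are always taken in $\Qcoh X$. An $X$-module is {\sf free}
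if it is a direct sum of copies of $\cO_X$. The scheme $X$ is integral
if it is non-empty and $\cO_X(V)$ is a domain for each non-empty open
set $V$.

We assume the basic facts about $\Qcoh X$, as Smith does. It is a
locally noetherian Grothendieck category: its noetherian objects are the
coherent sheaves, and each $X$-module is the sum of its coherent
submodules \cite[Chapitre VI]{G}. Restriction to an open set is exact
and preserves direct sums. Direct image along a morphism of noetherian
schemes preserves quasi-coherence and is right adjoint to inverse image
\cite[Section II.5]{H}.

\begin{definition}[{Smith \cite[Definition 3.1]{Sm}}]
\label{defn.integral}
An object $\cE$ of a locally noetherian Grothendieck category is a
{\sf big injective} if
\begin{enumerate}
\item it is injective and indecomposable,
\item $\End \cE$ is a division ring, and
\item each object is a subquotient of $\cE^{(I)}$ for some set $I$.
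\end{enumerate}
The category is {\sf integral} if it has a big injective.
\end{definition}

Let $j:U=\Spec A \to X$ be the inclusion of an affine open set. For an
$A$-module $N$ we abbreviate $j_*\widetilde N$ to $j_*N$. Its sections
over $V$ are $\widetilde N(U \cap V)$. By adjointness, taking sections
over $U$ gives a bijection
\begin{equation}
\label{eq.adj}
\Hom_X(\cM,j_*N) \cong \Hom_A(\cM(U),N)
\end{equation}
for every $X$-module $\cM$.

Fix a finite cover of $X$ by affine open sets $j_i:U_i \to X$. A section
that vanishes on every $U_i$ is zero, so restriction gives a
monomorphism
\begin{equation}
\label{eq.cover}
(\rho_i):\cM \longrightarrow \bigoplus_i j_{i*}\bigl(\cM(U_i)\bigr).
\end{equation}

\section{Skyscraper sheaves and subquotients of free modules}

Let $x$ be a point of $X$, closed or not, and $P$ an $\cO_{X,x}$-module.
The {\sf skyscraper} at $x$ with value $P$ has sections $P$ over the
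open sets containing $x$, and $0$ over the others. Each of its sections
extends to $X$, so it is a quotient of a direct sum of copies of
$\cO_X$. The direct image of a skyscraper on an open subscheme is a
skyscraper on $X$. A skyscraper need not be quasi-coherent, but the next
lemma supplies enough that are.

\begin{lemma}
\label{lem.sky}
Let $N$ be a finitely generated module over a commutative noetherian
ring $A$. Then $N$ embeds in a finite direct sum of $A$-modules $P$ for
which $\widetilde P$ is a skyscraper on $\Spec A$.
\end{lemma}
\begin{proof}
Suppose not. By the ascending chain condition we may replace $N$ by a
quotient and assume that the lemma fails for $N$ but holds for all its
proper quotients. Then $N \ne 0$. Any two non-zero submodules $N'$ and
$N''$ have non-zero intersection, since otherwise $N$ would embed in
$N/N' \oplus N/N''$.

Let $a \in A$, and choose $n \ge 1$ such that $\ker a^n=\ker a^{2n}$ on
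$N$. Then $\ker a^n \cap a^nN=0$, so $a$ acts on $N$ either injectively
or nilpotently. The ideal $\fp=\sqrt{\Ann N}$ is therefore prime,
because its complement consists of the elements that act injectively.
For the same reason $N$ embeds in $P=N_\fp$.

The sections of $\widetilde P$ over a basic open set $D(a)$ are
$P[a^{-1}]$. This is $P$ if $a \notin \fp$, and is $0$ if $a \in \fp$.
Hence $\widetilde P$ is the skyscraper at $\fp$ with value $P$, and the
lemma holds for $N$ after all.
\end{proof}

\begin{proposition}
\label{prop.free}
Every $X$-module is a subquotient of a free $X$-module.
\end{proposition}
\begin{proof}
The subquotients of free $X$-modules are closed under submodules,
quotients, and direct sums, so it is enough to treat a coherent $\cM$.
Apply Lemma \ref{lem.sky} to each $\cM(U_i)$. By \eqref{eq.cover} and
the left exactness of $j_{i*}$, $\cM$ embeds in a finite direct sum of
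$X$-modules $j_{i*}P$ that are skyscrapers. Each of these is a quotient
of a free $X$-module.
\end{proof}

\section{Integral schemes and their big injectives}

\begin{lemma}
\label{lem.one.chart}
Let $\cE$ be an injective $X$-module such that $\End_X \cE$ is a
division ring. Then $\rho_i:\cE \to j_{i*}(\cE(U_i))$ is an isomorphism
for some $i$.
\end{lemma}
\begin{proof}
Since $\cE$ is injective, \eqref{eq.cover} splits, say
$\sum_i r_i\rho_i=\id_\cE$. Some $r_i\rho_i$ is non-zero, hence
invertible, so this $\rho_i$ has a left inverse $r$. On sections over
$U_i$ the map $\rho_i$ is the identity, and hence so are $r$ and
$\rho_i r$. By \eqref{eq.adj}, $\rho_i r=\id$.
\end{proof}

\begin{theorem}[{Smith \cite[Corollary 4.2]{Sm}}]
\label{thm.main}
For a noetherian scheme $X$, the category $\Qcoh X$ is integral if and
only if the scheme $X$ is integral. When this holds, let $K$ be the
function field of $X$ and $\cK$ the constant sheaf with value $K$. Then
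every big injective is isomorphic to $\cK$, and $\End_X \cK \cong K$.
\end{theorem}
\begin{proof}
Suppose that $X$ is an integral scheme, with generic point $\xi$. Then
$\cK$ is the direct image of $K$ along $g:\Spec K \to X$, so
\begin{equation}
\label{eq.generic}
\Hom_X(\cM,\cK) \cong \Hom_K(\cM_\xi,K).
\end{equation}
The right-hand side is exact in $\cM$, so $\cK$ is injective. Taking
$\cM=\cK$ gives $\End_X\cK \cong K$, so $\cK$ is indecomposable. Since
$\cO_X \subset \cK$, Proposition \ref{prop.free} shows that $\cK$ is a
big injective.

Now suppose that $\cE$ is any big injective in $\Qcoh X$. Because
$\cO_X$ is a subquotient of some $\cE^{(I)}$, a function on an open set
$V$ that kills $\cE|_V$ also kills $\cO_X|_V$. Thus
\begin{equation}
\label{eq.faithful}
\text{if $a \in \cO_X(V)$ kills $\cE|_V$, then $a=0$.}
\end{equation}
By Lemma \ref{lem.one.chart} we may write $\cE=j_*E$, where
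$j:U=\Spec A \to X$ is an affine open set and $E$ is an $A$-module. By
\eqref{eq.adj}, $\End_A E \cong \End_X\cE$ is a division ring. By
\eqref{eq.faithful} with $V=U$, the ring homomorphism $A \to \End_A E$
is injective. Hence $A$ is a domain and $E$ is a vector space over
$K=\Fract A$. As $\End_A E$ is a division ring, that vector space has
dimension one. So $\cE \cong j_*K$.

Let $V$ be a non-empty open set. A function on $V$ whose restriction to
$U \cap V$ is zero kills $(j_*E)|_V$, so
$\cO_X(V) \to \cO_X(U \cap V)$ is injective by \eqref{eq.faithful}. In
particular $U \cap V$ is non-empty, and
$$
\cO_X(V) \subset \cO_X(U \cap V) \subset K.
$$
Therefore $X$ is integral with function field $K$, and
$\cE \cong j_*K=\cK$.
\end{proof}

Two statements accompany the theorem in \cite{Sm}, and they follow at
once. The first is \cite[Proposition 4.1]{Sm}. The second identifies
Smith's {\sf generic point}, which is the quotient of $\Qcoh X$ by the
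subcategory $\mathsf T$ of modules having no non-zero map to the big
injective.

\begin{corollary}
Let $X$ be an integral noetherian scheme. Then
\begin{enumerate}
\item each coherent $X$-module is a quotient of a coherent submodule of
$\cO_X^n \subset \cK^n$ for some finite $n$;
\item $\cM \mapsto \cM_\xi$ induces an equivalence
$\Qcoh X/\mathsf T \to \Mod K$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Proposition \ref{prop.free}, a coherent $\cM$ is a quotient of
some $\cL \subset \cO_X^{(I)}$. This $\cL$ is the directed union of the
coherent modules $\cL \cap \cO_X^{(F)}$ with $F \subset I$ finite. Since
$\cM$ is noetherian, one of them maps onto $\cM$.

(2) By \eqref{eq.generic}, $\mathsf T$ is the kernel of the exact
functor $g^*:\cM \mapsto \cM_\xi$. The right adjoint $g_*$ is fully
faithful because the counit $g^*g_* \to \id$ is an isomorphism. An exact
functor with a fully faithful right adjoint induces an equivalence on
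the quotient by its kernel \cite[Chapitre III, Proposition 5]{G}.
\end{proof}

{\bf Remark.}
Lemma \ref{lem.one.chart} and the second half of the proof of Theorem
\ref{thm.main} use the noetherian hypothesis only to get a finite affine
cover for which the $j_{i*}$ preserve quasi-coherence. They are
therefore valid for every quasi-compact, quasi-separated scheme.

\medskip

If $X$ is separated, then every $j_*N$ is generated by global sections
\cite[Lemma 3.17]{B}, and Lemma \ref{lem.sky} can be skipped. The
following example shows why it is there.

\begin{example}
\label{eg.plane}
Let $k$ be a field and let $X=U \cup U'$ be the plane with doubled
origin, where $U$ and $U'$ are copies of $\Spec k[s,t]$. Let
$j:U \to X$ be the inclusion and $N=k[s,t]/(t)$. The sections of $j_*N$
over the affine open set $U'$ are $k[s,s^{-1}]$, whereas its global
sections generate only the submodule $k[s]$. So $j_*N$ is not a quotient
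of a free $X$-module.

Similarly, let $R$ be the local ring at the origin of $U$, and
$f:\Spec R \to X$ the canonical morphism. Applying $f_*$ to
$R \to R/(t)$ and taking sections over $U'$ gives $R \to k(s)$, which is
not surjective. Hence $f_*$ is not exact. The proof of
\cite[Proposition 4.1]{Sm} uses the exactness of such functors $f_*$.
That holds when $X$ is separated, because $f$ is then affine. The proof
given here shows that Smith's statements are correct for all noetherian
schemes.
\end{example}

\end{document}
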